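\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\mat}{\mathrm M_d(\cc)}
\newcommand{\sta}{{\mathrm P(\cc^d)}}
\newcommand{\HH}{\mathcal H}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Analyticity of the pressure function: a short proof]{A short proof of the analyticity of the pressure function for products of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

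\begin{abstract}
The pressure function measures the exponential growth of the moments of a product of matrices. Hautec{\oe}ur showed that it is analytic under irreducibility and contractivity assumptions, even when the matrices are not invertible. We give a short, self-contained proof of this theorem. One maximum principle, applied on the space of matrices, provides both the contraction estimate and the uniqueness of the leading eigenfunction. No Markov chain, martingale or quasi-compactness theorem is used. In addition, we show that the contractivity assumption can be removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Equip $\cc^d$ with its Hermitian norm and $\mat$ with the operator norm. Fix $0<s_-<s_+$, put $I_\mu=(s_-,s_+)$, and consider a Borel measure $\mu$ on $\mat$, possibly infinite, such that
\begin{equation}\label{eq:moments}
\int \|v\|^s\,d\mu(v)<\infty\qquad\text{for } s_-\le s\le s_+ .
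\end{equation}
The \emph{pressure function} of $\mu$ is
\[
\mathbf P(s)=\lim_{n\to\infty}\frac1n\log\int\|v_n\cdots v_1\|^s\,d\mu^{\otimes n}(v_1,\dots,v_n),\qquad s\in I_\mu .
\]
The limit exists by subadditivity and is the same for all norms on $\mat$.

This function enters the dimension theory of self-affine sets \cite{Fal88}, multifractal analysis \cite{Fe09} and the large deviations of random matrix products (see \cite{Ru26} for a recent account). A point where it fails to be analytic is interpreted as a phase transition.

For a finite irreducible family of matrices, $\mathbf P$ is differentiable on $(0,\infty)$ by work of Feng and K\"aenm\"aki \cite{Fe09,FK11}. Analyticity has been obtained through the transfer operators introduced by Le Page \cite{LP82},
\[
\Gamma_sf(\hat x)=\int \|vx\|^sf(v\cdot\hat x)\,d\mu(v),
\]
which act on functions on the projective space. Guivarc'h and Le Page \cite{GLP04,GLP16} treated invertible matrices under strong irreducibility and contractivity. Hautec{\oe}ur \cite{Hau25}, building on \cite{BHP24}, allowed singular matrices and weakened strong irreducibility to irreducibility. His proof turns $\Gamma_s$ into a Markov operator, shows that this operator has a unique invariant measure, and builds from it a probability measure on infinite sequences of matrices. A martingale argument then shows that normalized products almost surely approach rank one. This gives a contraction estimate, and quasi-compactness follows from the theorem of Ionescu-Tulcea and Marinescu \cite{ITM50}.

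In this paper we replace that chain of arguments by one observation. Put $k(s)=e^{\mathbf P(s)}$, and call a continuous $s$-homogeneous function $F$ on $\mat$ \emph{harmonic} if
\[
\int F(vA)\,d\mu(v)=k(s)F(A)\qquad\text{for all }A\in\mat .
\]
A maximum principle shows that \emph{a harmonic function which vanishes on matrices of rank one vanishes everywhere}. Averaging the contraction coefficient $\|\wedge^2A\|^\alpha\|A\|^{s-2\alpha}$ produces such a function, and the contraction estimate follows at once. The same principle gives the uniqueness of the eigenfunction of $\Gamma_s$. These two facts allow us to apply the implicit function theorem. We do not reprove the other results of \cite{Hau25}, such as the variational principle.

Several ingredients are borrowed. The averaging is Patterson's construction of conformal measures \cite{Pat76}, carried out on the unit sphere of $\mat$. The positive harmonic function that it yields is a relative of the invariant norms of Barabanov and Protasov \cite{Bar88,Pro97}, and of the integral formula for the eigenfunction in \cite{GLP16}. A maximum principle on the projective space already serves in \cite[Section~4.2]{Hau25}, following \cite{GLP16}, to identify invariant functions. Our contribution is to apply it to functions of matrices, where it also proves contraction. Lemma~\ref{lem:holder} is a version of the H\"older estimate in \cite{BHP24,Hau25}, and Section~\ref{sec:simple} ends with the compactness argument that underlies \cite{ITM50}. All of these steps are proved here.

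The results are stated in Section~\ref{sec:results}, and Section~\ref{sec:notations} fixes notation and outlines the argument. Section~\ref{sec:harmonic} contains the maximum principle. Section~\ref{sec:simple} applies it to $\Gamma_s$, and Section~\ref{sec:analytic} completes the proof of analyticity. The last two sections are not needed for that proof: Section~\ref{sec:nocont} removes the contractivity assumption and Section~\ref{sec:examples} gives two examples.

\section{Main Results}\label{sec:results}

\subsection{Assumptions}
Let $T$ be the set consisting of the identity $I$ and all finite products of elements of $\supp\mu$. The assumptions of \cite{Hau25} are the following.

\medskip
\noindent{\bf (Irr)} The only subspaces of $\cc^d$ invariant under every element of $\supp\mu$ are $\{0\}$ and $\cc^d$.

\medskip
\noindent{\bf (Cont)} Some rank-one matrix $v_\infty$ is a limit of matrices $u_j/\|u_j\|$ with $u_j\in T\setminus\{0\}$.

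\medskip
Throughout, $\mu$ is not concentrated on the zero matrix. For $d\ge2$ this follows from {\bf (Irr)}. For $d=1$ it only says that $\mathbf P$ is not identically $-\infty$, which is implicit in \cite{Hau25}. An atom at $0$ affects neither $\mathbf P$ nor the assumptions, so we discard it. Then $\mu$ is $\sigma$-finite by \eqref{eq:moments}, and Fubini's theorem applies.

We note one consequence of {\bf (Irr)}:
\begin{equation}\label{eq:prime}
\text{for all nonzero $A,B\in\mat$ there is $u\in T$ with $AuB\ne0$.}
\end{equation}
Indeed, the subspaces $u(\Im B)$, $u\in T$, span a nonzero invariant subspace. This is $\cc^d$, so it is not contained in $\ker A$.

\subsection{The analyticity of $\mathbf P$}
Our main purpose is to prove the following theorem.

\begin{theorem}[Hautec{\oe}ur \cite{Hau25}]\label{th:main}
If $\mu$ satisfies \eqref{eq:moments}, {\bf (Irr)} and {\bf (Cont)}, then $\mathbf P$ is finite and real analytic on $I_\mu$.
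\end{theorem}

A separate argument of linear algebra upgrades it to a statement that we have not seen elsewhere.

\begin{theorem}\label{th:nocont}
If $\mu$ satisfies \eqref{eq:moments} and {\bf (Irr)}, then $\mathbf P$ is finite and real analytic on $I_\mu$.
\end{theorem}

\section{Notations and Sketch of proof}\label{sec:notations}

\subsection{Notations}
Write $W_0=I$, $W_n=v_n\cdots v_1$ and
\[
Z_n(s)=\int\|W_n\|^s\,d\mu^{\otimes n},\qquad k(s)=\lim_{n\to\infty} Z_n(s)^{1/n}=\inf_{n\ge1}Z_n(s)^{1/n},
\]
so that $\mathbf P=\log k$. The last equality is Fekete's lemma.

A point $\hat x$ of the projective space $\sta$ is always represented by a unit vector $x$, and $A\cdot\hat x$ is the class of $Ax$ when $Ax\neq0$. We use the metric
\[
\dist(\hat x,\hat y)=\|x\wedge y\|=\bigl(1-|\langle x,y\rangle|^2\bigr)^{1/2}.
\]
Fix $\alpha=\min\{1,s_-/2\}$. Let $X$ be the Banach space of $\alpha$-H\"older functions $f:\sta\to\cc$, with norm $\|f\|_\alpha=\|f\|_\infty+m_\alpha(f)$, where $m_\alpha(f)$ is the best H\"older constant of $f$. Under {\bf (Cont)}, let $\hat p\in\sta$ be the image of $v_\infty$ and put
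\[
X_0=\{f\in X: f(\hat p)=0\}.
\]

For $\Re z\in I_\mu$, $A\in\mat$ and $f$ continuous on $\sta$, set
\[
U_z(A)f(\hat x)=\|Ax\|^zf(A\cdot\hat x),\qquad \Gamma_zf(\hat x)=\int U_z(v)f(\hat x)\,d\mu(v),
\]
where the first expression is $0$ if $Ax=0$. Since $U_z(A)U_z(B)=U_z(BA)$, we have
\[
\Gamma_z^nf(\hat x)=\int U_z(W_n)f(\hat x)\,d\mu^{\otimes n}.
\]
Finally, for $s\in I_\mu$ we define the contraction coefficient
\[
\phi_s(A)=\|\wedge^2A\|^\alpha\|A\|^{s-2\alpha}.
\]
It is continuous, satisfies $0\le\phi_s(A)\le\|A\|^s$, and vanishes when $A$ has rank at most one.

\subsection{Sketch of the proof}
We want to solve the equation $\Gamma_zf=\ell f$ holomorphically in $z$ near a point $s\in I_\mu$. The next theorem supplies a solution at $z=s$ and says that the linearized equation is invertible there.

\begin{theorem}\label{th:simple}
Assume {\bf (Irr)} and {\bf (Cont)}, and let $s\in I_\mu$. Then $k(s)>0$, and there is a strictly positive $e\in X$ with $\Gamma_se=k(s)e$. Moreover, the map
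\[
D:\cc\times X_0\to X,\qquad D(c,f)=(\Gamma_s-k(s))f-ce,
\]
is an isomorphism of Banach spaces.
\end{theorem}

We prove it in Sections~\ref{sec:harmonic} and~\ref{sec:simple}. In Section~\ref{sec:analytic}, the implicit function theorem gives a holomorphic eigenvalue, and positivity of the eigenfunction identifies its modulus with $k$ on the real axis.

Besides basic measure theory, complex analysis and Ascoli's theorem, we use two textbook facts.
\begin{enumerate}
\item[(F1)] If $K$ is a bounded operator on a complex Banach space and $\zeta$ is a boundary point of its spectrum, there are unit vectors $f_j$ with $Kf_j-\zeta f_j\to0$.
\item[(F2)] Let $Y,X$ be complex Banach spaces and let $\Phi$ be a holomorphic $X$-valued map defined near $(z_0,y_0)\in\cc\times Y$. If $\Phi(z_0,y_0)=0$ and $\partial_y\Phi(z_0,y_0)$ is an isomorphism, there is a holomorphic map $z\mapsto y(z)$ near $z_0$ with $y(z_0)=y_0$ and $\Phi(z,y(z))=0$ (see \cite[Chapter~X]{Die69}).
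\end{enumerate}

\section{Harmonic functions on $\mat$}\label{sec:harmonic}

In this section and the next, $s\in I_\mu$ is fixed, {\bf (Irr)} and {\bf (Cont)} hold, and we abbreviate $k=k(s)$, $Z_n=Z_n(s)$, $\phi=\phi_s$. Let $\HH$ be the space of continuous functions $F:\mat\to\cc$ such that $F(tA)=t^sF(A)$ for $t\ge0$. Restriction identifies $\HH$ with the continuous functions on the compact set $\Sigma=\{w\in\mat:\|w\|=1\}$. Recall that $F\in\HH$ is \emph{harmonic} if $\int F(vA)\,d\mu(v)=kF(A)$ for all $A$.

\subsection{Construction of harmonic functions}
For $\lambda>k$, the series $R(\lambda)=\sum_{n\ge0}\lambda^{-n}Z_n$ converges. It tends to infinity as $\lambda\downarrow k$: use $Z_n\ge k^n$ if $k>0$, and $Z_1>0$ if $k=0$. The formula
\begin{equation}\label{eq:nulambda}
\nu_\lambda(F)=\frac1{R(\lambda)}\sum_{n\ge0}\lambda^{-n}\int F(W_n)\,d\mu^{\otimes n},\qquad F\in\HH,
\end{equation}
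defines a probability measure $\nu_\lambda$ on $\Sigma$. Let $\nu$ be a weak limit of $\nu_\lambda$ along a sequence $\lambda\downarrow k$. For $F\in\HH$, define $\overline F\in\HH$ by
\[
\overline F(A)=\int_\Sigma F(wA)\,d\nu(w).
\]

\begin{proposition}\label{prop:harmonic}
For every $F\in\HH$, the function $\overline F$ is harmonic. In particular, $N(A)=\int\|wA\|^s\,d\nu(w)$ is harmonic. Moreover $k>0$, and there is $\kappa>0$ such that, for all $A$ and $n$,
\[
N(A)\ge\kappa\|A\|^s\qquad\text{and}\qquad \kappa Z_n\le k^n .
\]
\end{proposition}

\begin{proof}
For $F\in\HH$, the function $F^+(w)=\int F(wv)\,d\mu(v)$ belongs to $\HH$ by dominated convergence. Shifting the index in \eqref{eq:nulambda} gives
\[
\nu_\lambda(F^+)=\lambda\,\nu_\lambda(F)-\lambda F(I)/R(\lambda),
\]
so $\nu(F^+)=k\,\nu(F)$. Applied to $w\mapsto F(wA)$, this identity reads $\int\overline F(vA)\,d\mu(v)=k\overline F(A)$.

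Consider the proper subspace $V=\bigcap_{w\in\supp\nu}\ker w$. We have $N(A)=0$ exactly when $\Im A\subset V$. Take $A$ with image $V$. Then $\int N(vA)\,d\mu(v)=kN(A)=0$, and by continuity $N(vA)=0$ for every $v\in\supp\mu$. Thus $V$ is invariant, and $V=\{0\}$ by {\bf (Irr)}. It follows that $\kappa=\min_\Sigma N>0$. Finally,
\[
\kappa Z_n\le\int N(W_n)\,d\mu^{\otimes n}=k^nN(I)=k^n,
\]
and the case $n=1$ shows that $k>0$.
\end{proof}

\subsection{The maximum principle}
The following proposition is the heart of the proof.

\begin{proposition}\label{prop:max}
If $F$ is harmonic and $F(v_\infty A)=0$ for all $A\in\mat$, then $F=0$.
\end{proposition}

\begin{proof}
Let $m$ be the maximum of $|F|/N$ on $\Sigma$, attained at $B$. The function $G=mN-|F|\in\HH$ is nonnegative, vanishes at $B$, and satisfies
\[
\int G(vA)\,d\mu(v)\le kG(A)\qquad\text{for all }A.
\]
Hence $G(A)=0$ implies $G(vA)=0$ for every $v\in\supp\mu$. By induction, $G$ vanishes on $TB$. By homogeneity, continuity and {\bf (Cont)}, it also vanishes on $v_\infty TB$. Use \eqref{eq:prime} to choose $u\in T$ with $v_\infty uB\ne0$. Then
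\[
0=G(v_\infty uB)=mN(v_\infty uB),
\]
which forces $m=0$.
\end{proof}

\begin{corollary}\label{cor:two}\leavevmode
\begin{enumerate}
\item There is $n_0\ge0$ such that $\int\phi(W_{n_0})\,d\mu^{\otimes n_0}\le\frac12k^{n_0}$.
\item If $f$ is continuous on $\sta$, $\Gamma_sf=kf$ and $f(\hat p)=0$, then $f=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The harmonic function $\overline\phi$ vanishes on matrices of rank at most one. By Proposition~\ref{prop:max}, $\nu(\phi)=\overline\phi(I)=0$. If (1) were false, we would have $\int\phi(W_n)\,d\mu^{\otimes n}\ge\frac12k^n\ge\frac\kappa2Z_n$ for all $n\geq0$. Then $\nu_\lambda(\phi)\ge\kappa/2$ for all $\lambda>k$, a contradiction.

(2) Fix $\hat x$. The function $F(A)=\|Ax\|^sf(A\cdot\hat x)$ lies in $\HH$, and it is harmonic because $\Gamma_sf=kf$. The vector $v_\infty Ax$ is zero or represents $\hat p$, so $F(v_\infty A)=0$ for all $A$. By Proposition~\ref{prop:max}, $f(\hat x)=F(I)=0$.
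\end{proof}

\section{$k(s)$ is a simple isolated eigenvalue of $\Gamma_s$}\label{sec:simple}

Here we prove Theorem~\ref{th:simple}. Only one estimate on H\"older norms is required.

\begin{lemma}\label{lem:holder}
Let $t=\Re z\in I_\mu$ and $C_z=1+2|z|/\alpha$. For all $A\in\mat$ and $f\in X$,
\[
\|U_z(A)f\|_\alpha\le C_z\|A\|^t\|f\|_\infty+\phi_t(A)\|f\|_\alpha .
\]
\end{lemma}

\begin{proof}
Clearly $\|U_z(A)f\|_\infty\le\|A\|^t\|f\|_\infty$. Let $\delta=\dist(\hat x,\hat y)$ and choose the representatives so that $\langle x,y\rangle\ge0$. Then $\|x-y\|\le\sqrt2\,\delta$. Put $a=\|Ax\|$ and $b=\|Ay\|$. We may assume $a\ge b$ and $a>0$. We have
\[
|U_z(A)f(\hat x)-U_z(A)f(\hat y)|\le|a^z-b^z|\,\|f\|_\infty+b^t\dist(A\cdot\hat x,A\cdot\hat y)^\alpha\, m_\alpha(f),
\]
where the last term is absent if $b=0$. Since $\alpha\le1$ and $t>2\alpha$,
\[
|a^z-b^z|\le|z|\,\|A\|^{t-\alpha}\int_b^a\tau^{\alpha-1}\,d\tau\le\frac{|z|}\alpha\|A\|^{t-\alpha}(a-b)^\alpha\le\frac{2|z|}{\alpha}\|A\|^t\delta^\alpha
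\]
and, if $b>0$,
\[
b^t\dist(A\cdot\hat x,A\cdot\hat y)^\alpha=b^t\Bigl(\frac{\|Ax\wedge Ay\|}{ab}\Bigr)^\alpha\le b^{t-2\alpha}\|\wedge^2A\|^\alpha\delta^\alpha\le\phi_t(A)\,\delta^\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:simple}]
We know from Proposition~\ref{prop:harmonic} that $k>0$. Set
\[
e(\hat x)=N(xx^*)=\int\|wx\|^s\,d\nu(w)=\int U_s(w)1(\hat x)\,d\nu(w).
\]
Then $e\ge\kappa$, and $e\in X$ by Lemma~\ref{lem:holder}. Harmonicity of $N$ at $xx^*$ gives $\Gamma_se=ke$.

Let $L=\Gamma_s/k$. Integrate Lemma~\ref{lem:holder} with $A=W_n$. The bounds $\phi\le\|\cdot\|^s$ and $\kappa Z_n\le k^n$ give the first inequality below, and Corollary~\ref{cor:two}(1) gives the second:
\begin{equation}\label{eq:DF}
M:=\sup_{n\ge0}\|L^n\|_{X\to X}\le\frac{C_s+1}{\kappa},\qquad\quad
\|L^{n_0}f\|_\alpha\le\frac{C_s}{\kappa}\|f\|_\infty+\frac12\|f\|_\alpha .
\end{equation}

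Let $\Pi$ be the projection of $X=\cc e\oplus X_0$ onto $X_0$, and let $K=\Pi L|_{X_0}$. In this decomposition $D$ is block triangular, with diagonal blocks $c\mapsto-ce$ and $k(K-1)$. So it suffices to show that $K-1$ is invertible.

Suppose it is not. Since $Le=e$, we have $K^n=\Pi L^n|_{X_0}$. The powers of $K$ are therefore bounded, and its spectrum lies in the closed unit disc. Thus $1$ is a boundary point of the spectrum. By (F1), there are $f_j\in X_0$ with $\|f_j\|_\alpha=1$ and $c_j\in\cc$ such that $Lf_j-f_j-c_je\to0$ in $X$. Iterating, we find that for each fixed $n$,
\[
L^nf_j-f_j-nc_je\to0\quad\text{in $X$ as $j\to\infty$}.
\]
Hence $n\|e\|_\alpha\limsup_j|c_j|\le M+1$ for all $n$. It follows that $c_j\to0$, and that $L^nf_j-f_j\to0$ in $X$ for each $n$.

By Ascoli's theorem, we may assume that $f_j$ converges uniformly to a continuous function $f$. As $L$ is bounded for the uniform norm, $Lf=f$. Also $f(\hat p)=0$, so $f=0$ by Corollary~\ref{cor:two}(2). Now \eqref{eq:DF} gives
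\[
1=\lim_{j\to\infty}\|L^{n_0}f_j\|_\alpha\le\frac12,
\]
which is absurd.
\end{proof}

\section{The analyticity of $s\mapsto k(s)$}\label{sec:analytic}

\subsection{The analyticity of $z\mapsto\Gamma_z$}

\begin{lemma}\label{lem:holo}
On the strip $\{\Re z\in I_\mu\}$, the map $z\mapsto\Gamma_z$ is holomorphic for the operator norm of $X$.
\end{lemma}

\begin{proof}
Take a closed disc of centre $z_0$ and radius $r$ inside the strip. By Lemma~\ref{lem:holder} and \eqref{eq:moments}, $\|\Gamma_z\|_{X\to X}$ is bounded on this disc by a constant $C$. For fixed $f\in X$ and $\hat x$, the scalar function $z\mapsto\Gamma_zf(\hat x)$ is holomorphic on the strip, since its integrand is holomorphic and dominated by $(\|v\|^{s_-}+\|v\|^{s_+})\|f\|_\infty$. Let $\Lambda_nf(\hat x)$ be its $n$-th Taylor coefficient at $z_0$. Cauchy's inequality, applied to $\Gamma_zf(\hat x)$ and to $\Gamma_zf(\hat x)-\Gamma_zf(\hat y)$, gives $\|\Lambda_nf\|_\alpha\le2Cr^{-n}\|f\|_\alpha$. Therefore $\sum_n(z-z_0)^n\Lambda_n$ converges in operator norm for $|z-z_0|<r$, and its sum is $\Gamma_z$.
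\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\begin{proof}
Fix $s\in I_\mu$ and let $e$ be given by Theorem~\ref{th:simple}. The map
\[
\Phi(z,\ell,f)=(\Gamma_z-\ell)(e+f),\qquad \Re z\in I_\mu,\quad(\ell,f)\in\cc\times X_0,
\]
is holomorphic by Lemma~\ref{lem:holo}. It vanishes at $(s,k(s),0)$, where its differential in $(\ell,f)$ is the isomorphism $D$. By (F2), there are $\ell(z)\in\cc$ and $e_z\in X$, holomorphic in $z$ near $s$, such that
\[
\Gamma_ze_z=\ell(z)e_z,\qquad\ell(s)=k(s),\qquad e_s=e .
\]

For real $t$ close to $s$, we have $\Re e_t\ge\varepsilon$ on $\sta$ for some $\varepsilon>0$. Since $\Gamma_t$ is a positive operator,
\[
\varepsilon\|\Gamma_t^n1\|_\infty\le\|\Gamma_t^ne_t\|_\infty=|\ell(t)|^n\|e_t\|_\infty\le Z_n(t)\|e_t\|_\infty .
\]
If $x_1,\dots,x_d$ is an orthonormal basis, then $\|A\|^t\le d^t\sum_i\|Ax_i\|^t$, so $Z_n(t)\le d^{t+1}\|\Gamma_t^n1\|_\infty$. Taking $n$-th roots, we obtain $k(t)=|\ell(t)|$. As $\ell(s)>0$, the function $\mathbf P(t)=\Re\log\ell(t)$ is real analytic near $s$.
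\end{proof}

\section{Removing the contractivity assumption}\label{sec:nocont}

We deduce Theorem~\ref{th:nocont} from Theorem~\ref{th:main} by passing to an irreducible block of an exterior power. This device is known for invertible matrices; see \cite{BQ16} and \cite[Theorem~5]{Mor20}. We check that it also works for singular ones.

\begin{proof}[Proof of Theorem~\ref{th:nocont}]
Let $S$ be the closure of $\{cu:c\in\cc,\ u\in T\}$. It is a semigroup. Let $r$ be the least rank of a nonzero element of $S$, and take $b\in S$ of rank $r$. By \eqref{eq:prime}, there is $u_0\in T$ with $bu_0b\ne0$, and this product again has rank $r$. So $a=bu_0\in S$ has rank $r$ and maps $\Im b$ onto itself. Consequently $\wedge^ra$ has rank one and has a nonzero eigenvalue.

Choose a basis of $\wedge^r\cc^d$ in which the semigroup $\{\wedge^rA:A\in S\}$ is block triangular with irreducible diagonal blocks. Since $\wedge^ra$ is not nilpotent, one of the diagonal blocks, say $\rho$, satisfies $\rho(a)\ne0$. Then $\rho(a)$ has rank one. The map $\rho$ is continuous and multiplicative on $S$, and $\rho(cA)=c^r\rho(A)$.

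Let $A\in S\setminus\{0\}$. Applying \eqref{eq:prime} twice, we find $u,u'\in T$ such that $B=auAu'a\ne0$. Then $B$ has rank $r$, so $\wedge^rB\ne0$. Because $\wedge^ra$ has rank one, $\wedge^rB$ is a scalar multiple of $\wedge^ra$. Hence $\rho(B)\neq0$, and so $\rho(A)\ne0$. By compactness of the unit sphere of $S$, there is $C\ge1$ with
\[
C^{-1}\|A\|^r\le\|\rho(A)\|\le C\|A\|^r\qquad\text{for all }A\in S.
\]

Let $\mu'$ be the image of $\mu$ under $\rho$. By the last inequalities, $\mu'$ is not concentrated at $0$, it satisfies \eqref{eq:moments} on $[s_-/r,s_+/r]$, and its pressure satisfies $\mathbf P_{\mu'}(s/r)=\mathbf P(s)$. The support of $\mu'$ contains $\rho(\supp\mu)$. A subspace invariant under this set is invariant under $\rho(S)$, so $\mu'$ satisfies {\bf (Irr)}. Finally, write $a=\lim_jc_ju_j$ with $c_j\in\cc$ and $u_j\in T$. A subsequence of $\rho(u_j)/\|\rho(u_j)\|$ converges to a nonzero multiple of $\rho(a)$, so $\mu'$ satisfies {\bf (Cont)}. Theorem~\ref{th:main}, applied to $\mu'$, concludes the proof.
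\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Other eigenvalues of maximal modulus}
Let $\mu=\delta_{E_{12}}+\delta_{E_{21}}$, where the $E_{ij}$ are the matrix units of $\mathrm M_2(\cc)$. Both {\bf (Irr)} and {\bf (Cont)} hold. Here $Z_n(s)=2$ for $n\ge1$, so $k(s)=1$. In the coordinates $x=(\xi_1,\xi_2)$, the functions $|\xi_1|^s\pm|\xi_2|^s$ are eigenfunctions of $\Gamma_s$ with eigenvalues $\pm1$. Thus $k(s)$ need not be the only eigenvalue of its modulus. The proof above is unaffected, because it examines the spectrum only at the point $k(s)$.

\subsection{Irreducibility cannot be removed}
This example is taken from \cite[Section~8.2]{Hau25}. The measure $\mu=\delta_{\diag(2,1)}+\delta_{\diag(2,3)}$ satisfies {\bf (Cont)} but not {\bf (Irr)}. The norm of a diagonal matrix is the largest modulus of its entries, so
\[
\mathbf P(s)=\max\{(s+1)\log2,\ \log(1+3^s)\}.
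\]
The two branches meet at $s=1$ with different slopes, namely $\log 2$ and $\frac34\log3$.

\begin{thebibliography}{BHP24}

\bibitem[Bar88]{Bar88}
N.~E. Barabanov, \emph{Lyapunov indicator of discrete inclusions.~I}, Automat. Remote Control \textbf{49} (1988), 152--157.

\bibitem[BHP24]{BHP24}
T.~Benoist, A.~Hautec{\oe}ur and C.~Pellegrini, \emph{Quantum trajectories. Spectral gap, quasi-compactness \& limit theorems}, arXiv:2402.03879 (2024).

\bibitem[BQ16]{BQ16}
Y.~Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem[Die69]{Die69}
J.~Dieudonn\'e, \emph{Foundations of modern analysis}, Academic Press, 1969.

\bibitem[Fal88]{Fal88}
K.~J. Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. \textbf{103} (1988), 339--350.

\bibitem[Fe09]{Fe09}
D.-J. Feng, \emph{Lyapunov exponents for products of matrices and multifractal analysis. Part~II: General matrices}, Israel J. Math. \textbf{170} (2009), 355--394.

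\bibitem[FK11]{FK11}
D.-J. Feng and A.~K\"aenm\"aki, \emph{Equilibrium states of the pressure function for products of matrices}, Discrete Contin. Dyn. Syst. \textbf{30} (2011), 699--708.

\bibitem[GLP04]{GLP04}
Y.~Guivarc'h and \'E.~Le~Page, \emph{Simplicit\'e de spectres de Lyapounov et propri\'et\'e d'isolation spectrale pour une famille d'op\'erateurs de transfert sur l'espace projectif}, in: Random walks and geometry, de Gruyter, 2004, 181--259.

\bibitem[GLP16]{GLP16}
Y.~Guivarc'h and \'E.~Le~Page, \emph{Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{52} (2016), 503--574.

\bibitem[Hau25]{Hau25}
A.~Hautec{\oe}ur, \emph{Analyticity of the pressure function for products of matrices}, arXiv:2501.03590 (2025).

\bibitem[ITM50]{ITM50}
C.~T. Ionescu-Tulcea and G.~Marinescu, \emph{Th\'eorie ergodique pour des classes d'op\'erations non compl\`etement continues}, Ann. of Math. \textbf{52} (1950), 140--147.

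\bibitem[LP82]{LP82}
\'E.~Le~Page, \emph{Th\'eor\`emes limites pour les produits de matrices al\'eatoires}, in: Probability measures on groups, Lecture Notes in Math. 928, Springer, 1982, 258--303.

\bibitem[Mor20]{Mor20}
I.~D. Morris, \emph{Totally ergodic generalised matrix equilibrium states have the Bernoulli property}, arXiv:2011.11497 (2020).

\bibitem[Pat76]{Pat76}
S.~J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.

\bibitem[Pro97]{Pro97}
V.~Yu. Protasov, \emph{The generalized joint spectral radius. A geometric approach}, Izv. Math. \textbf{61} (1997), 995--1030.

\bibitem[Ru26]{Ru26}
T.~Rush, \emph{Frostman dimension of Furstenberg measure for $\mathrm{SL}(2,\mathbb R)$ random matrix products}, arXiv:2601.14061 (2026).

\end{thebibliography}

\end{document}
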